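\documentclass[]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Sp}{\mathbb{S}^2}

\begin{document}

\title[Gage-type inequalities for convex surfaces]{Asymptotically sharp Gage-type inequalities for convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $C$ in the Gage-type inequality $C\int H^2\geq\frac AV\int H$ for convex surfaces in $\mathbb{R}^3$, which was known to lie between $4$ and $108\pi$. We prove that $C\leq\e^{3/2}<4.49$. We also prove that the inequality holds with the optimal constant $4$ once the Willmore energy exceeds a universal threshold, and that in this regime only cigar-like surfaces are nearly optimal. Both results rest on a sharp entropy inequality for the parallel cross sections of a convex body.
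\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{convex surface} we mean the smooth boundary $\Sigma$ of a convex body $K\subset\mathbb{R}^3$. Let $A$ be its area, $V$ the enclosed volume, and $H\geq0$ the average of the principal curvatures. This paper concerns lower bounds for the Willmore energy $W$ in terms of $A$, $V$ and the total mean curvature $M$, where
\[
W:=\int_\Sigma H^2,\qquad M:=\int_\Sigma H .
\]

\subsection{The constant in the Gage-type inequality}

Gage \cite{Gage} proved that a closed convex plane curve with curvature $k$ and length $L$, bounding a region $D$, satisfies $\int k^2ds\geq\pi L/|D|$. Miura \cite[Theorem 1.1]{Miura} found the following counterpart for convex surfaces:
\begin{equation}\label{eq:Miura}
C\int_\Sigma H^2\geq\frac AV\int_\Sigma H .
\end{equation}
In other words, the scale-invariant quotient
\[
E(\Sigma):=\frac{AM}{VW}
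\]
is bounded. He showed that $C=108\pi\approx339$ is admissible. He also observed that $C\geq4$ is necessary, since $E\to4$ along long capped cylinders (cigars), whereas $E=3$ for a round sphere. The optimal constant was left as an open problem. The other problem treated in \cite{Miura}, Topping's diameter conjecture, has now been settled by Topping \cite{Topping} for embedded surfaces and by Miura \cite{Miura2} for immersed ones. For \eqref{eq:Miura} we know of no later improvement.

Our first result brings the constant within $13\%$ of the lower bound.

\begin{theorem}\label{thm:uniform}
Every convex surface satisfies
\begin{equation}\label{eq:uniform}
\int_\Sigma H^2\geq\e^{-3/2}\,\frac AV\int_\Sigma H+\frac7{10}.
\end{equation}
In particular, \eqref{eq:Miura} holds with $C=\e^{3/2}=4.4816\ldots$
\end{theorem}

Our second result gives the optimal constant, together with the nearly optimal shapes, when the energy is large.

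\begin{theorem}\label{thm:sharp}
There is a universal constant $W_0$ such that
\begin{equation}\label{eq:sharp}
4\int_\Sigma H^2>\frac AV\int_\Sigma H
\end{equation}
for every convex surface with $W\geq W_0$. The factor $4$ cannot be lowered for any choice of $W_0$.

Moreover, if $W(\Sigma_j)\to\infty$ and $E(\Sigma_j)\to4$, then $\Sigma_j$ lies in a solid right circular cylinder $Z_j$ such that the ratio of height to radius of $Z_j$ tends to infinity and $V(\Sigma_j)/|Z_j|\to1$.
\end{theorem}

We record some consequences. Recall Minkowski's inequality $M^2\geq4\pi A$. Recall also that $\frac{d}{dt}A=-2W$ and $\frac{d}{dt}V=-M$ under the flow with inward normal velocity $H$, so that $\frac{d}{dt}\log(A^p/V)=-\frac WA(2p-E)$.

\begin{corollary}\label{cor:main}
The following hold for convex surfaces.
\begin{enumerate}
\item[(i)] $\frac AVM\leq4W+C_0$ for a universal constant $C_0$, and $4$ is optimal here.
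\item[(ii)] $A^{3/2}/V\leq C'W$ with $C'=\e^{3/2}/(2\sqrt\pi)<1.27$.
\item[(iii)] Along every convex mean curvature flow, $A^p/V$ decreases if $p\geq\e^{3/2}/2=2.24\ldots$, and $A^2/V$ decreases as long as $W\geq W_0$. The latter fails for every exponent smaller than $2$.
\end{enumerate}
\end{corollary}

For comparison, the constant $108\pi$ gives $C'=54\sqrt\pi\approx96$ in (ii), and round spheres force $C'\geq3/(2\sqrt\pi)\approx0.85$.

We expect \eqref{eq:sharp} to hold for all convex surfaces, but we do not prove this. For $W<W_0$ we only obtain \eqref{eq:uniform}, and $W_0$ is not explicit because it comes from a compactness argument. The optimal value of $C'$ also remains open.

\subsection{Entropy of cross sections}

As in \cite{Miura}, we slice the surface by parallel planes. The new point is to measure each cross section by its entropy $\int k\log k\,ds$ in place of its bending energy. We first show that
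\begin{equation}\label{eq:planarintro}
\frac1{2\pi}\int k\log k\,ds\geq\log\frac{L}{2|D|}+\frac13\Big(1-\frac{4\pi|D|}{L^2}\Big)^{3/2}.
\end{equation}
This implies Gage's inequality by Jensen's inequality. It also implies the known entropy inequality $\int k\log k\,ds\geq\pi\log(\pi/|D|)$; see Gage--Hamilton \cite{GH}, Green--Osher \cite{GO}, and \cite{ZDWM} for extensions. The remainder in \eqref{eq:planarintro} is strong enough that, when we integrate over parallel sections, $L$ and $|D|$ can be replaced by their mean values without any loss.

The logarithm separates the curvature of the surface from the angle at which it is cut, so the resulting inequality can be averaged explicitly over all directions. This yields Theorem \ref{thm:uniform}. The averaging is an entropic version of the classical Crofton formula for $M$ \cite{Santalo}, which is also central in \cite{Topping}. For Theorem \ref{thm:sharp} we slice along the axis of an elongated surface, and use the Gauss--Bonnet theorem to absorb the errors made at its two ends.

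Section \ref{sec:sections} contains the inequalities for cross sections. Theorem \ref{thm:uniform} is proved in Section \ref{sec:average}, and Theorem \ref{thm:sharp} in Section \ref{sec:large}.

\subsection{Notation}

We write $\nu$ for the outer unit normal, $G$ for the Gauss curvature, $d$ for the diameter, and $b(\omega)$ for the width of $K$ in the direction $\omega\in\Sp$. The measure $d\omega$ is the uniform probability measure on $\Sp$, and $\bar b:=\int b\,d\omega$. We use the classical facts (see \cite{Schneider})
\begin{equation}\label{eq:width}
M=2\pi\bar b,\qquad b(\omega)\leq d\leq M/\pi\leq2d .
\end{equation}
We set $c_0:=1-\log2$ and $J(t):=t-1-\log t\geq0$ for $t>0$.

Every convex surface is a smooth limit of convex surfaces with $G>0$, and our final estimates are stable under this approximation. We therefore assume $G>0$ from now on.

\section{Entropy inequalities for cross sections}\label{sec:sections}

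For a smooth closed convex plane curve with curvature $k>0$, we write the length as $2\pi l$ and the enclosed area as $\pi T$, so that $T\leq l^2$. We put $n:=\frac1{2\pi}\int k\log k\,ds$.

\begin{lemma}\label{lem:planar}
Every such curve satisfies
\begin{equation}\label{eq:planar}
n\geq\log\frac lT+\frac13\Big(1-\frac T{l^2}\Big)^{3/2}.
\end{equation}
Along any sequence of curves with $T/l^2\to0$ we have $\liminf\,(n-\log\frac lT)\geq\log\frac\pi2$.
\end{lemma}

\begin{proof}
Let $\rho=1/k$ be regarded as a function of the normal angle $\theta$, and let $\langle\cdot\rangle$ denote the mean value in $\theta$. Then $l=\langle\rho\rangle$ and $n=-\langle\log\rho\rangle$.

\emph{Step 1.}
We reduce to centrally symmetric curves by a variant of Gage's reflection trick \cite{Gage}. By continuity there is $\theta_0$ with $\int_{\theta_0}^{\theta_0+\pi}\rho=\pi l$. Cut the curve at the points with normal angles $\theta_0$ and $\theta_0+\pi$, and double each arc by reflection through the midpoint of the chord. This gives two centrally symmetric convex curves, with positive and piecewise smooth $\rho$, such that
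\[
l_\pm=l,\qquad T_++T_-=2T,\qquad n_++n_-=2n.
\]
Both $\log(l/T)$ and the right-hand side of \eqref{eq:planar} are convex in $T$, and $T_\pm\leq2T$. Hence it suffices to prove both assertions for such symmetric curves.

The support function is then $h=l+u$, where $u$ is $\pi$-periodic with mean zero, and $\rho=h+h''$. Since $T=\langle h^2-h'^2\rangle$,
\[
\Delta^2:=l^2-T=\langle u'^2-u^2\rangle=\sum_{j\neq0}(4j^2-1)|\hat u_j|^2,\qquad u=\sum_{j\neq0}\hat u_j\e^{2ij\theta}.
\]
Circles give equality in \eqref{eq:planar}, so we assume $\Delta>0$. Put $U:=u/\Delta$ and $\xi:=\Delta/l\in(0,1)$.

\emph{Step 2.}
Let $P(\tau):=(11\tau-\tau^3)/10$, an increasing bijection of $[-1,1]$. We claim that $|U|\leq1$ and that
\begin{equation}\label{eq:major}
\langle F(U)\rangle\leq\frac12\int_{-1}^1F(P(\tau))\,d\tau
\end{equation}
for every lower semicontinuous convex function $F:[-1,1]\to(-\infty,\infty]$.

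Let $U^*$ be the symmetric decreasing rearrangement of $U$ on $\mathbb{R}/\pi\mathbb{Z}$. By the P\'olya--Szeg\H{o} inequality, $\langle(U^*)'^2-(U^*)^2\rangle\leq1$. Let $I$ be the centered arc of length $\pi\vartheta$, and put $v:=\vartheta(1-\vartheta)\leq\frac14$. The Cauchy--Schwarz inequality and the expansion $\sum_{j\neq0}\frac{\e^{2ij\theta}}{4j^2-1}=1-\frac\pi2|\sin\theta|$ give
\[
\langle U^*1_I\rangle^2\leq\frac1{\pi^2}\iint_{I\times I}\Big(1-\frac\pi2|\sin(\theta-\theta')|\Big)d\theta\,d\theta'=\frac{\sin\pi\vartheta}\pi-v .
\]
By Euler's product for the sine,
\[
\frac{\sin\pi\vartheta}{\pi}=v\prod_{j\geq1}\Big(1+\frac v{j(j+1)}\Big)\leq v\Big(1+\frac v2\Big)\e^{v/2}\leq v+v^2+\frac25v^3 .
\]
The last step only needs to be checked at $v=\frac14$, as the power series of $(1+\frac v2)\e^{v/2}$ has positive coefficients. Therefore
\[
\langle U^*1_I\rangle\leq v+\frac{v^2}5=\frac12\int_{1-2\vartheta}^1P(\tau)\,d\tau\qquad(0\leq\vartheta\leq1),
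\]
with equality for $\vartheta=1$. The claim is now the Hardy--Littlewood--P\'olya majorization theorem \cite{HLP}.

\emph{Step 3.}
We prove \eqref{eq:planar}. For $y\in[0,1]$ we have $\langle\rho(1+yU)\rangle=l-y\Delta$. Jensen's inequality for $\log(\rho(1+yU))$ thus yields
\begin{equation}\label{eq:test}
n-\log\frac lT\geq\langle\log(1+yU)\rangle+\log\frac{1-\xi^2}{1-y\xi}.
\end{equation}
By \eqref{eq:major}, $\langle\log(1+yU)\rangle\geq\mathcal L(y):=\frac12\int_{-1}^1\log(1+yP)$.

Write $1+P=(1+\tau)(1+\zeta)$ with $\zeta=\tau(1-\tau)/10\geq-\frac15$. Using $\log(1+\zeta)\geq\zeta-\frac58\zeta^2$ we get
\[
\mathcal L(1)\geq-c_0-\tfrac1{30}-\tfrac1{300}>-0.345 .
\]
Since $P$ is odd, $-\mathcal L$ is a power series in $y^2$ with positive coefficients. The first coefficient is $\frac14\int_{-1}^1P^2<0.181$. Hence
\[
\mathcal L(y)\geq-0.181y^2-0.164y^4 .
\]

If $\xi\geq\frac12$, take $y=1$. The concave function $\log(1+\xi)-\xi^3/3$ exceeds $0.359$ at $\xi=\frac12$ and at $\xi=1$, so the right-hand side of \eqref{eq:test} is at least $\xi^3/3$.

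If $\xi\leq\frac12$, take $y=2\xi$ and put $s=\xi^2$. We have $\log\frac{1-s}{1-2s}\geq s+\frac32s^2+\frac73s^3+\frac{15}4s^4$ and $\xi\leq s+\frac14$. So the right-hand side of \eqref{eq:test} exceeds $\xi^3/3$ by at least
\[
s\,(0.19-1.46s+2.3s^2+3.75s^3).
\]
The cubic is convex for $s\geq0$, with value $0.02$ and slope $-0.09$ at $s=\frac15$. It is therefore positive on $[0,\frac14]$. As $\xi^2=1-T/l^2$, this proves \eqref{eq:planar}.

\emph{Step 4.}
Suppose that $l=1$ and $T\to0$. Up to rotations the curves converge to a centered segment of length $\pi$, so $\xi\to1$ and $1+U\to\frac\pi2|\cos\theta|$. By \eqref{eq:major}, $\langle(1+U)^{-1/2}\rangle$ is bounded, and hence $\log(1+U)$ is uniformly integrable. Thus $\langle\log(1+U)\rangle\to\log\frac\pi4$, and \eqref{eq:test} with $y=1$ gives the second assertion.
\end{proof}

The next lemma lets us integrate \eqref{eq:planar} over parallel sections.

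\begin{lemma}\label{lem:family}
Let $l:(0,1)\to(0,\infty)$ be concave, and let $T$ be measurable with $0<T\leq l^2$. Then
\[
\mathcal G(l,T):=\int_0^1\Big[\log\frac lT+\frac13\Big(1-\frac T{l^2}\Big)^{3/2}\Big]dz-\log\frac{\int_0^1l}{\int_0^1T}\geq0 .
\]
Equality holds only if $l$ is constant and $T=l^2$ almost everywhere.
\end{lemma}

\begin{proof}
Replacing $(l,T)$ by $(cl,c^2T)$, we may assume $\int T=1$. Then $\beta:=\sup l\geq1$. If $\beta=1$, then $l=T=1$ almost everywhere and $\mathcal G=0$. We assume $\beta>1$ and show that $\mathcal G>0$. Put $m:=(1+\beta)/2$. Since $\log\int l\leq\log m+\int l/m-1$,
\begin{equation}\label{eq:GJ}
\mathcal G\geq\int_0^1\Big[J(T)+\frac13\Big(1-\frac T{l^2}\Big)^{3/2}-J\Big(\frac lm\Big)\Big]dz .
\end{equation}

\emph{Step 1.}
We eliminate $T$ by showing that
\begin{equation}\label{eq:Phi}
J(T)+\frac13\Big(1-\frac T{l^2}\Big)^{3/2}\geq\Phi(l):=
\begin{cases}J(l^2)&(l\leq1),\\ \frac13(1-l^{-2})^2&(l\geq1).\end{cases}
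\end{equation}
For $l\leq1$ this holds because $J$ decreases on $(0,1]$. For $l>1$ put $v:=1-l^{-2}$ and $a:=v(1-v)/2\leq\frac18$. Apply the tangent line bound $\frac13t^{3/2}\geq\frac v2t-\frac{v^3}6$ to $t=1-T/l^2=v-(T-1)(1-v)$. The left-hand side of \eqref{eq:Phi} is then at least
\[
\frac{v^2}3+\frac{v^2(1-v)}6+J(T)-a(T-1).
\]
This is at least $v^2/3$, because
\[
J(T)-a(T-1)\geq a+\log(1-a)\geq-\frac{a^2}{2(1-a)}\geq-\frac{v^2(1-v)^2}7 .
\]

\emph{Step 2.}
We check that for $\lambda>1$ and $t:=\frac{\lambda-1}{\lambda+1}$,
\begin{equation}\label{eq:key}
J(1+t)+\frac14t^2(1-t)(3-t)<\Phi(\lambda)=\frac{16t^2}{3(1+t)^4}.
\end{equation}
Indeed, $J(1+t)/t^2=\int_0^1\frac{s\,ds}{1+st}\leq\frac12-\frac t6$. After division by $t^2$, the left-hand side is thus at most $\frac13+\frac23(1-t)+\frac14(1-t)^2$. The right-hand side becomes $\frac13(1-\frac{1-t}2)^{-4}\geq\frac13+\frac23(1-t)+\frac56(1-t)^2$.

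\emph{Step 3.}
Let $R(\lambda):=\Phi(\lambda)-J(\lambda/m)$. We claim that
\begin{equation}\label{eq:tails}
R(\beta)>0,\qquad\int_\alpha^\beta R>0\quad(0\leq\alpha<\beta).
\end{equation}
On $(0,1]$ the function $R=\lambda^2-\lambda/m-\log(m\lambda)$ is convex, vanishes at $1/m$, and is negative at $1$. On $[1,m]$ it increases. On $[m,\beta]$ it is positive by \eqref{eq:key}, since there $1\leq\lambda/m\leq2\lambda/(\lambda+1)=1+t$. So the signs of $R$ on $(0,\beta]$ are $+,-,+$, with the first change at $1/m$, and it suffices to treat $\alpha=1/m$. Direct integration gives
\[
\int_{1/m}^\beta R=\int_1^\beta\Phi-\Big(\beta-\frac73-\beta\log\frac\beta m+\frac3{2m}-\frac1{6m^3}\Big).
\]
Regard the bracket as a function of $\beta$, with $m=(1+\beta)/2$. It vanishes at $\beta=1$. With $t=\frac{\beta-1}{\beta+1}$ we have $\beta/m=1+t$ and $1/m=1-t$, and its derivative is
\[
-\log\frac\beta m+\frac\beta{2m}-\frac3{4m^2}+\frac1{4m^4}=J(1+t)+\frac14t^2(1-t)(3-t).
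\]
This is less than $\Phi(\beta)$ by \eqref{eq:key}, which proves \eqref{eq:tails}.

Finally, since $l$ is concave, the length of $\{l>\lambda\}$ is a concave function of $\lambda\in[0,\beta)$. The distribution of $l$ therefore consists of a nondecreasing density on $(0,\beta)$ and possibly an atom at $\beta$. It is thus a mixture of uniform distributions on intervals $[\alpha,\beta]$ and of the point mass at $\beta$. By \eqref{eq:GJ}, \eqref{eq:Phi} and \eqref{eq:tails}, $\mathcal G\geq\int_0^1R(l)\,dz>0$.
\end{proof}

We now apply these lemmas to a convex surface. Fix $\omega\in\Sp$ and slice $\Sigma$ by the planes $x\cdot\omega=z$. Let $\kappa=\kappa_\omega$ be the normal curvature of $\Sigma$ in the direction $\nu\times\omega$, which is tangent to the sections. By Meusnier's theorem and the co-area formula,
\begin{equation}\label{eq:coarea}
k=\frac{\kappa}{|\nu\times\omega|},\qquad ds\,dz=|\nu\times\omega|\,dA,\qquad k\,ds\,dz=\kappa\,dA .
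\end{equation}
Define
\[
\Lambda(\omega):=\int_\Sigma|\nu\times\omega|,\qquad
\mathcal E(\omega):=\frac1{2\pi b(\omega)}\int_\Sigma\kappa\log\frac\kappa{|\nu\times\omega|}-\log\frac{\Lambda(\omega)}{2V}.
\]
Let $l,T,n$ be the quantities of the sections, with their height rescaled to range over $(0,1)$.

\begin{proposition}\label{prop:slab}
We have $\mathcal E(\omega)\geq\mathcal G(l,T)\geq0$. Moreover, for every $\varepsilon>0$ there is a universal $X_\varepsilon$ such that
\[
\frac{\Lambda(\omega)^2}{4\pi b(\omega)V}\geq X_\varepsilon\quad\Longrightarrow\quad\mathcal E(\omega)\geq\log\frac\pi\e-\varepsilon .
\]
\end{proposition}

\begin{proof}
The function $l$ is concave, because the perimeter of plane convex bodies is monotone and Minkowski additive. By \eqref{eq:coarea},
\[
\bar l:=\int_0^1l=\frac\Lambda{2\pi b},\qquad\bar T:=\int_0^1T=\frac V{\pi b},\qquad\mathcal E=\int_0^1n-\log\frac{\bar l}{\bar T}.
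\]
The first assertion follows from Lemmas \ref{lem:planar} and \ref{lem:family}. For the second, write
\[
\mathcal E=\int_0^1\Big(n-\log\frac lT\Big)+\Big(\int_0^1\log l-\log\bar l\Big)+\Big(\log\bar T-\int_0^1\log T\Big).
\]
The last term is nonnegative by Jensen's inequality. The middle term is at least $\log(2/\e)$ by Favard's inequality \cite{Favard}, which says that $\int_0^1F(l)\leq\int_0^1F(2\bar lz)\,dz$ for concave $l\geq0$ and convex $F$.

The first integrand is nonnegative. Outside a set of measure at most $3\delta$ we have $l\geq\delta\bar l$ (by concavity) and $T\leq\bar T/\delta$, and hence $T/l^2\leq\delta^{-3}\bar T/\bar l^2$. By Lemma \ref{lem:planar}, the first term is therefore at least $\log\frac\pi2-o(1)$ as $\bar l^2/\bar T=\Lambda^2/(4\pi bV)\to\infty$.
\end{proof}

\section{Averaging over directions}\label{sec:average}

To average Proposition \ref{prop:slab} over $\omega$, we need the following property of the width.

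\begin{lemma}\label{lem:zonal}
For every $N\in\Sp$,
\[
\int_{\Sp}b(\omega)\log|N\times\omega|\,d\omega\geq\Big(c_0-\frac12\Big)\bar b-\frac{c_0}2\,b(N).
\]
\end{lemma}

\begin{proof}
The increasing function $\Theta(\alpha):=\log\sin\alpha+\frac12-c_0$ on $(0,\frac\pi2)$ satisfies
\[
\int_0^{\pi/2}\Theta\sin^2\alpha\,d\alpha=0,\qquad\int_0^{\pi/2}\Theta\sin\alpha\cos\alpha\,d\alpha=-\frac{c_0}2 .
\]
Extend $b$ to a norm on $\mathbb{R}^3$. Fix a unit vector $v\perp N$ and let $\omega=N\cos\alpha+v\sin\alpha$. Then
\[
b(\omega)=b(N)\cos\alpha+f(\alpha)\sin\alpha,\qquad f(\alpha):=b(v+N\cot\alpha)-b(N)\cot\alpha .
\]
By the triangle inequality, $f$ is bounded and nondecreasing. Hence $\int\Theta f\sin^2\alpha\geq0$, and so $\int_0^{\pi/2}\Theta\,b(\omega)\sin\alpha\,d\alpha\geq-\frac{c_0}2b(N)$. Averaging over $v$ and using that $b$ is even completes the proof.
\end{proof}

\begin{proposition}\label{prop:entropy}
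Every convex surface satisfies
\begin{equation}\label{eq:entropy}
\int_\Sigma\Big(H\log H-c_0\frac GH\Big)\geq M\Big(\log\frac AV-\frac32\Big)-12\pi c_0\frac VA+2\pi\int_{\Sp}b\,\mathcal E\,d\omega .
\end{equation}
\end{proposition}

\begin{proof}
We average over $\omega$ the identity
\begin{equation}\label{eq:identity}
\int_\Sigma\kappa\log\frac\kappa{|\nu\times\omega|}=2\pi b\log\frac\Lambda{2V}+2\pi b\,\mathcal E .
\end{equation}

\emph{Step 1.}
Fix a point of $\Sigma$, and put $\sigma:=\sqrt G/H\in(0,1]$ and $t:=\sqrt{1-\sigma^2}$. Euler's formula gives $\kappa_\omega=H(1+t\cos\psi)$, where $\psi$ is uniformly distributed and independent of $|\nu\times\omega|$. We use the standard mean values
\[
\langle\log(1+t\cos\psi)\rangle=\log\frac{1+\sigma}2,\qquad\langle t\cos\psi\,\log(1+t\cos\psi)\rangle=1-\sigma,
\]
and $\int\log|\nu\times\omega|\,d\omega=-c_0$. They give
\[
\int_{\Sp}\kappa\log\frac\kappa{|\nu\times\omega|}\,d\omega=H\big(\log H+2c_0-J(1+\sigma)\big)\leq H\log H+2c_0H-c_0\frac GH .
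\]
Here we used that $J(1+\sigma)/\sigma^2$ is decreasing and equals $c_0$ at $\sigma=1$.

\emph{Step 2.}
By Jensen's inequality, $\log(\Lambda(\omega)/A)\geq\frac1A\int_\Sigma\log|\nu\times\omega|$. Lemma \ref{lem:zonal} with $N=\nu$ and \eqref{eq:width} then yield
\[
2\pi\int_{\Sp}b\log\frac\Lambda{2V}\,d\omega\geq M\Big(\log\frac A{2V}+c_0-\frac12\Big)-\frac{\pi c_0}A\int_\Sigma b(\nu).
\]
If the origin is the centroid of $K$, then $-K\subset3K$ (see \cite{Schneider}), so $b(\nu)\leq4\,x\cdot\nu$ on $\Sigma$. Hence $\int_\Sigma b(\nu)\leq12V$. Inserting both steps into the average of \eqref{eq:identity} and using $c_0+\log2=1$, we obtain \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Rescale so that $A/V=\e^{3/2}$. We have to show that $W-M\geq\frac7{10}$. Let $\lambda:=1-2/\e$. Minimizing in $H$ shows that $J(H)\geq\lambda H-c_0$. Since $J\geq0$ and $G\leq H^2$,
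\[
H^2-H-H\log H=HJ(H)\geq\frac GH\,J(H)\geq\lambda G-c_0\frac GH .
\]
We integrate and use $\int_\Sigma G=4\pi$, \eqref{eq:entropy} and $\mathcal E\geq0$. This gives
\[
W-M\geq4\pi\lambda-12\pi c_0\e^{-3/2}=0.739\ldots\qedhere
\]
\end{proof}

The term involving $\mathcal E$ improves the constant for flattened surfaces. We measure flatness by the scale-invariant quantity
\[
Q:=\frac{A^2}{4MV}.
\]

\begin{corollary}\label{cor:flat}
If $Q(\Sigma_j)\to\infty$, then $\limsup E(\Sigma_j)\leq\e^{5/2}/\pi<3.88$.
\end{corollary}

\begin{proof}
Jensen's inequality gives $\int H\log H\leq M\log(W/M)$. Dividing \eqref{eq:entropy} by $M$, we find
\begin{equation}\label{eq:logE}
\log E\leq\frac32+12\pi c_0\frac V{AM}-\frac1{\bar b}\int_{\Sp}b\,\mathcal E\,d\omega .
\end{equation}
By Minkowski's inequality, $AM/V\geq16\pi Q\to\infty$.

Since $|\omega\times\omega'|\leq|\nu\times\omega|+|\nu\times\omega'|$, we have $\Lambda(\omega)+\Lambda(\omega')\geq A|\omega\times\omega'|$. So for small $\delta>0$ the set $\{\Lambda<\delta A\}$ lies in two antipodal caps of angular radius $\arcsin2\delta$. Outside this set, \eqref{eq:width} gives $\Lambda^2/(4\pi bV)\geq\delta^2Q\to\infty$. As $b\leq2\bar b$, Proposition \ref{prop:slab} shows that the weighted mean of $\mathcal E$ in \eqref{eq:logE} is at least $\log(\pi/\e)-o(1)$.
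\end{proof}

\begin{remark}
Averaging over all directions loses a fixed factor on cigars. Indeed, the oblique sections of a round cylinder are noncircular ellipses, for which \eqref{eq:planar} is strict. This is why a single direction is used in the next section.
\end{remark}

\section{The optimal constant for large Willmore energy}\label{sec:large}

For $\omega\in\Sp$, let $\Omega$ be the orthogonal projection of $K$ onto $\omega^\perp$. We denote its area by $|\Omega|$ and its perimeter by $|\partial\Omega|$. The next lemma controls the errors of slicing in the direction $\omega$ in terms of $\Omega$ alone.

\begin{lemma}\label{lem:caps}
For every $\omega\in\Sp$ we have $0\leq A-\Lambda\leq2|\Omega|$ and
\begin{equation}\label{eq:caps}
4W-2M\geq8\pi+2\pi b\Big(\log\frac\Lambda{2V}+\mathcal E\Big)-2|\Omega|-\frac85|\partial\Omega| .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu\cdot\omega=\sin\phi$ with $|\phi|\leq\frac\pi2$, so that $|\nu\times\omega|=\cos\phi$. We first note that
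\begin{equation}\label{eq:shadow}
\int_\Sigma|\sin\phi|=2|\Omega|,\qquad\int_\Sigma\kappa|\tan\phi|=2|\partial\Omega| .
\end{equation}
The first identity is the area formula. It gives the bound on $A-\Lambda$, since $0\leq1-\cos\phi\leq|\sin\phi|$.

For the second, let $h(z,\theta)$ be the support function of the section at height $z\in[z_-,z_+]$. It is concave in $z$, with $\partial_zh=-\tan\phi$, and $\max_zh$ is the support function of $\Omega$. By \eqref{eq:coarea} we have $\kappa\,dA=d\theta\,dz$, so the integral equals $\int(2\max_zh-h(z_-,\theta)-h(z_+,\theta))\,d\theta$. The two end sections are points and contribute zero, which proves \eqref{eq:shadow}.

Let $\eta:=(\omega-\nu\sin\phi)/\cos\phi$ be the unit tangent field orthogonal to the sections, and let $\kappa^\perp=2H-\kappa$ be the normal curvature in the direction $\eta$. Since $\kappa\kappa^\perp\geq G$, $\kappa^2-\kappa\geq\kappa\log\kappa$ and $(\kappa^\perp-|\sin\phi|)^2\geq0$,
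\begin{equation}\label{eq:pointwise}
4H^2-2H\geq2G+\kappa\log\frac\kappa{\cos\phi}+\kappa\log\cos\phi+(2|\sin\phi|-1)\kappa^\perp-\sin^2\phi .
\end{equation}

We convert the term with $\kappa^\perp$ by integrating by parts. We have $\eta\cdot\nabla\phi=\kappa^\perp$ and $\dv_\Sigma(\eta\cos\phi)=-2H\sin\phi$, and hence $\dv_\Sigma\eta=-\kappa\tan\phi$. Put $Y(\phi):=\int_0^\phi(2|\sin t|-1)\,dt$. The field $Y(\phi)\eta$ is bounded, and it is $C^1$ except at the two points where $\nu=\pm\omega$. The divergence theorem therefore gives
\[
\int_\Sigma(2|\sin\phi|-1)\kappa^\perp=\int_\Sigma\kappa\,Y(\phi)\tan\phi=-\int_\Sigma\kappa|\tan\phi|\,\big(|\phi|-2+2\cos\phi\big).
\]
Here $|\phi|-2+2\cos\phi\leq\frac\pi6-2+\sqrt3<\frac3{10}$. In addition,
\[
-\log\cos\phi=\tfrac12\log(1+\tan^2\phi)\leq\tfrac12|\tan\phi| .
\]
By \eqref{eq:shadow}, the last three terms of \eqref{eq:pointwise} thus have total integral at least $-\frac85|\partial\Omega|-2|\Omega|$. The Gauss--Bonnet theorem and \eqref{eq:identity} now give \eqref{eq:caps}.
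\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Cigars satisfy $W\to\infty$ and $E\to4$ \cite{Miura}, so the factor $4$ cannot be lowered. For the other assertions, consider any sequence of convex surfaces with
\[
W\to\infty,\qquad\liminf E\geq4,
\]
rescaled so that $A=2V$. We omit the index. It suffices to find a subsequence with the following two properties:
\begin{enumerate}
\item[(a)] $K$ lies in a right circular cylinder of radius $1+o(1)$ and height $b\to\infty$, and $V/b\to\pi$;
\item[(b)] $\liminf\,(4W-2M)\geq\frac45\pi$.
\end{enumerate}
Indeed, (b) excludes a sequence with $W\to\infty$ that violates \eqref{eq:sharp}. Property (a), applied to every subsequence, gives the statement on shapes.

\emph{Step 1.}
We show that the surfaces are long and have bounded cross sections. In our normalization $E=2M/W$ and $Q=A/(2M)$. Hence $M\to\infty$ and $4W-2M\leq o(M)$. The Cauchy--Schwarz inequality $M^2\leq AW$ gives $E\leq4Q$, so $\liminf Q\geq1$. By Corollary \ref{cor:flat}, $Q$ is bounded above. In view of \eqref{eq:width}, the quantities $A$, $V$, $M$ and $d$ are all comparable and tend to infinity.

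Place a diameter on the $z$-axis, from $z=0$ to $z=d$, and let $\omega$ be its direction. Then $b(\omega)=d$, and the support function $h(z,\theta)$ of the sections is nonnegative and concave in $z$. Thus $\max_zh\leq\frac2d\int_0^dh\,dz$, and integration in $\theta$ gives
\[
|\partial\Omega|\leq2\Lambda/d\leq2A/d=O(1).
\]
So $|\Omega|=O(1)$ as well, and Lemma \ref{lem:caps} shows that $\Lambda/(2V)\to1$. Dividing \eqref{eq:caps} by $2\pi d$, we conclude that $\mathcal E(\omega)\to0$.

\emph{Step 2.}
We prove (a). Compress $K$ by the factor $1/d$ in the $z$-direction. The compressed bodies are uniformly bounded, and their volumes $V/d$ are bounded below. By Blaschke's selection theorem, a subsequence converges to a convex body $K_\infty$ with nonempty interior and with heights ranging over $[0,1]$.

The functions $l$ and $T$ of the sections converge boundedly on $(0,1)$ to the corresponding functions $l_\infty$ and $T_\infty$ of $K_\infty$. Since $\log(l/T)\geq-\log l$ is uniformly bounded below, Fatou's lemma and Proposition \ref{prop:slab} give
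\[
\mathcal G(l_\infty,T_\infty)\leq\liminf\mathcal E(\omega)=0 .
\]
By Lemma \ref{lem:family}, $l_\infty$ is constant and $T_\infty=l_\infty^2$. Also $\int l_\infty=\int T_\infty$, because $\Lambda/(2V)\to1$. So $l_\infty=T_\infty=1$, and all sections of $K_\infty$ are unit disks.

If $c(z)$ denotes their centers, then $1+c(z)\cdot u$ is concave in $z$ for every horizontal unit vector $u$. Hence $c(z)=p+qz$ is affine. Undoing the compression, we find
\[
K\subset\{(x',z)\mid|x'-p-qz/d|\leq1+o(1)\},\qquad V/d\to\pi .
\]
Let $\omega'$ be the unit vector in the direction $(q/d,1)$. The projection $\Omega'$ of $K$ along $\omega'$ lies in a disk of radius $1+o(1)$. Since $|\omega'-\omega|=O(1/d)$, we have $b(\omega')=d+O(1)$. This proves (a).

\emph{Step 3.}
We prove (b) by applying Lemma \ref{lem:caps} in the direction $\omega'$. By Step 2,
\[
|\Omega'|\leq\pi+o(1),\qquad|\partial\Omega'|\leq2\pi+o(1),\qquad2\pi b(\omega')/A\to1 .
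\]
It follows that
\[
2\pi b(\omega')\log\frac{\Lambda(\omega')}{2V}\geq2\pi b(\omega')\log\Big(1-\frac{2|\Omega'|}A\Big)\geq-2\pi-o(1).
\]
Since $\mathcal E(\omega')\geq0$, inequality \eqref{eq:caps} yields
\[
\liminf\,(4W-2M)\geq8\pi-2\pi-2\pi-\frac{16}5\pi=\frac45\pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorems \ref{thm:uniform} and \ref{thm:sharp} give (i) with $C_0=(\e^{3/2}-4)W_0$. Assertion (ii) follows from Theorem \ref{thm:uniform} and Minkowski's inequality. Assertion (iii) follows from the two theorems and the formula for $\frac d{dt}\log(A^p/V)$. The optimality claims in (i) and (iii) are shown by long cigars.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Favard} J.~Favard, \emph{Sur les valeurs moyennes}, Bull. Sci. Math. (2) \textbf{57} (1933), 54--64.

\bibitem{Gage} M.~E.~Gage, \emph{An isoperimetric inequality with applications to curve shortening}, Duke Math. J. \textbf{50} (1983), 1225--1229.

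\bibitem{GH} M.~Gage and R.~S.~Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. \textbf{23} (1986), 69--96.

\bibitem{GO} M.~Green and S.~Osher, \emph{Steiner polynomials, Wulff flows, and some new isoperimetric inequalities for convex plane curves}, Asian J. Math. \textbf{3} (1999), 659--676.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya, \emph{Some simple inequalities satisfied by convex functions}, Messenger Math. \textbf{58} (1929), 145--152.

\bibitem{Miura} T.~Miura, \emph{Geometric inequalities involving mean curvature for closed surfaces}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:2004.01409.

\bibitem{Miura2} T.~Miura, \emph{Topping's diameter conjecture for immersed surfaces}, arXiv:2611.01589 (2026).

\bibitem{Santalo} L.~A.~Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, 1976.

\bibitem{Schneider} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

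\bibitem{Topping} P.~M.~Topping, \emph{Sharp diameter estimates via integral geometry}, arXiv:2610.34367 (2026).

\bibitem{ZDWM} C.~Zeng, X.~Dong, Y.~Wang, and L.~Ma, \emph{The log-Minkowski inequality of curvature entropy for non-symmetric convex bodies}, arXiv:2211.14484 (2022).

\end{thebibliography}

\end{document}
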